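\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\PP{{\bf P}}
\def\mD{\mathbb{D}}
\def\cD{\mathscr{D}}
\def\cE{\mathscr{E}}
\def\cF{\mathscr{F}}
\def\cO{\mathscr{O}}
\def\cU{\mathscr{U}}
\def\cV{\mathscr{V}}
\def\cMDV{\mathscr{M}_{\rm DV}}
\def\tMDV{\widetilde{\mathscr{M}}_{\rm DV}}
\def\gp{\mathfrak p}
\def\gq{\mathfrak q}
\def\eps{\varepsilon}
\def\hk{hyperk\"ahler}
\def\dra{\dashrightarrow}
\def\lra{\longrightarrow}
\def\moins{\smallsetminus}
\def\bw#1{{\textstyle\bigwedge^{\!#1}}}
\newcommand{\gquot}{/\!\!/}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemm}{Lemma}[section]
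\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\title{A Borcherds form and the HLS divisors of Debarre--Voisin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14J15, 14M15, 11F55}

\begin{document}

\begin{abstract}
Debarre, Han, O'Grady, and Voisin proved that the Heegner divisors of discriminants $2$, $6$, $10$, and $18$ in the period domain of Debarre--Voisin fourfolds are images of exceptional divisors over the GIT moduli space of trivectors. We give a short proof that treats these divisors, and the divisor of discriminant $8$ found by Oberdieck, all at once. They lie in the zero-locus of a modular form of weight $32$, and a comparison of degrees shows that the square of this form is the discriminant of the trivector.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$ and indicate the dimension of a vector space by a subscript. A {\em trivector} $\sigma\in\bw3V_{10}^\vee$ has two zero-schemes that will concern us,
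\begin{align*}
K_\sigma&:=\{[W_6]\in\Gr(6,V_{10})\mid \sigma\vert_{W_6}=0\},\\
X_\sigma&:=\{[U_3]\in\Gr(3,V_{10})\mid \sigma\vert_{U_3}=0\}.
\end{align*}
The first is the {\em Debarre--Voisin variety} of $\sigma$. When $\sigma$ is general, it is a \hk\ fourfold of $K3^{[2]}$-type whose Pl\"ucker polarization has square $22$ and divisibility $2$ (\cite{DV}). Taking its period defines a dominant rational map $\gq$ from the normal projective variety
$$\cMDV:=\PP(\bw3V_{10}^\vee)\gquot\SL(V_{10})$$
to the Baily--Borel compactification $\overline\cF$ of the period domain $\cF$. Both spaces have dimension~$20$. Choose any resolution
$$
\xymatrix@R=6mm@C=14mm@M=2mm{
\tMDV\ar[d]_-\eps\ar@{->>}[dr]^-{\bar\gq}\\
\cMDV\ar@{-->}[r]^-{\gq}&\overline\cF
}
$$
of this map, with $\eps$ projective and birational. Following \cite{DHOV}, one calls an irreducible hypersurface of $\overline\cF$ an {\em HLS} (Hassett--Looijenga--Shah) {\em divisor} if it is of the form $\bar\gq(E)$, where $E\subset\tMDV$ is an irreducible divisor such that $\eps(E)$ has codimension at least~$2$.

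Our aim is a short proof of the next theorem. The Heegner divisors $\cD_{2e}$ are recalled in Section~\ref{sec21}.

\begin{theo}\label{mainth}
For each $e\in\{1,3,4,5,9\}$, the closure of $\cD_{2e}$ in $\overline\cF$ is an HLS divisor.
\end{theo}

The cases $e\in\{1,3,5,9\}$ form the main theorem of Debarre, Han, O'Grady, and Voisin (\cite[Theorem~1.1]{DHOV}). For each of these values, they find a trivector with a large stabilizer, study its degenerate Debarre--Voisin variety, and determine the limits of the nearby smooth ones. Oberdieck gave a second proof, which added the case $e=4$ (\cite[Corollary~1]{Ob}). He computes the whole Noether--Lefschetz series of a general pencil of trivectors from its modularity, from Gromov--Witten invariants obtained by mirror symmetry, from known cases of a multiple cover formula, and from Song's analysis of the singular fibers. Song then showed that no other Heegner divisor is HLS (\cite[Corollary~6.5]{So}).

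The model for our proof is the case of K3 surfaces of degree $2$. Borcherds, Katzarkov, Pantev, and Shepherd-Barron obtained, as a quasi-pullback of the Borcherds form of weight $12$, a modular form of weight $75$ that vanishes on two divisors (\cite[Example~2.1]{BKPS}). One corresponds to nodal plane sextics and the other is the exceptional divisor of Shah's blow up (\cite{Sh}). The discriminant of plane sextics has degree $75$ as well. Laza studied a similar form for cubic fourfolds (\cite[Section~6]{Laz}), and the general principle that invariants are meromorphic modular forms is due to Looijenga (\cite{Lo}). In those cases, the image of the period map is known by other means. Here, we use the agreement between a weight and a degree to show that the period map misses certain divisors.

\subsection{The discriminant as a modular form}

Let $\Disc$ be the irreducible polynomial on $\bw3V_{10}^\vee$ that vanishes when $X_\sigma$ is singular. Its degree is $640$. When $\Disc(\sigma)\ne0$, the adjunction formula singles out a symplectic form $\omega_\sigma$ on $K_\sigma$, up to sign, which is homogeneous of degree $-10$ in $\sigma$. On the other hand, a count of roots in $E_8$ gives a quasi-pullback $\Psi$ of weight $32$ that vanishes on $\cD_{22}$ and on the five divisors of Theorem~\ref{mainth} (Proposition~\ref{proppsi}).

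\begin{theo}\label{thdisc}
There is a nonzero constant $c$ such that $\Psi(\omega_\sigma)^2=c\Disc(\sigma)$ whenever $\Disc(\sigma)\ne0$.
\end{theo}

The reason is that the left side is homogeneous of degree $2\cdot32\cdot10=640$ and tends to $0$ when $X_\sigma$ acquires a node. It follows that $\Psi(\omega_\sigma)$ is never $0$ when $X_\sigma$ is smooth, and Theorem~\ref{mainth} is a formal consequence. The numbers $-10$ and $640$ already appear in \cite[Theorem~2]{Ob}, as the first two nonzero coefficients of the Noether--Lefschetz series. The new point is that, because $\Psi$ is holomorphic, these two numbers are enough.

\subsection{Results used in the proof}

Apart from the facts recalled in Section~\ref{sec21} to define $\cF$ and $\cD_{2e}$, we use the basic properties of $K_\sigma$ (Theorem~\ref{thDV}), the degree of $\Disc$ (Theorem~\ref{thLas}), the Borcherds form (Theorem~\ref{thBor}), the Picard--Lefschetz formula, and Griffiths' removable singularity theorem. No result of \cite{DHOV} or \cite{Ob} is needed, nor is the Torelli theorem or the birationality of $\gq$. The only degenerations we study are the nodal ones. Accordingly, the argument does not tell over which points of $\cMDV$ the exceptional divisors lie; for that additional information, see \cite[Theorems~1.2--1.5]{DHOV}.

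\section{Period domain and period map}

We fix the notation and describe the period map outside a subset of codimension at least $2$ in $\bw3V_{10}^\vee$. The results of this section are known. We prove those for which a short argument is available.

\subsection{The lattice $h^\bot$ and its Heegner divisors}\label{sec21}

The second cohomology group of a \hk\ fourfold of $K3^{[2]}$-type, with its Beauville--Bogomolov--Fujiki form $(\ ,\ )$, is isometric to
$$\Lambda:=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus U\oplus\Z\delta,\qquad(\delta,\delta)=-2,$$
where $U$ is the hyperbolic plane. The Fujiki relation reads $\int\alpha^4=3(\alpha,\alpha)^2$. Vectors of square $22$ and divisibility $2$ form a single $O(\Lambda)$-orbit (\cite[Corollary~3.7 and Example~3.10]{GHS}). We represent it by $h:=2u_1+6u_2+\delta$, where $(u_1,u_2)$ is the standard basis of the last copy of $U$. Then
\begin{equation}\label{eqT}
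T:=h^\bot=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus B(-1),\qquad B:=\begin{pmatrix}2&1\\1&6\end{pmatrix},
\end{equation}
where $B(-1)$ has basis $b_1:=u_2+\delta$ and $b_2:=3u_2-u_1$. The lattice $T$ is even of signature $(2,20)$ and $T^\vee/T\simeq\Z/11\Z$. The vectors $u_1$ and $u_2$ take the values $(1,3)$ and $(0,-1)$ on $(b_1,b_2)$, hence
\begin{equation}\label{eqonto}
\text{the restriction map $\Lambda\to T^\vee$ is surjective.}
\end{equation}

Let $\Omega_T$ be one of the two connected components of the cone
$$\{\omega\in T\otimes\C\mid(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}$$
and let $O^+(T)$ be its stabilizer, a subgroup of index $2$ in $O(T)$. The quotient $\mD:=\Omega_T/\C^\star$ is a bounded symmetric domain and $\cF:=O^+(T)\backslash\mD$.

If $v\in T^\vee$ has negative square, the image in $\cF$ of $\{\omega\in\Omega_T\mid(\omega,v)=0\}$ is an irreducible hypersurface. These hypersurfaces are classified by the integer $2e:=|\disc(v^\bot\cap T)|$ (\cite[Proposition~4.1]{DM}); they are the {\em Heegner divisors} $\cD_{2e}$. When $v$ is primitive in $T^\vee$, we have
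\begin{equation}\label{eqe}
2e=-11(v,v).
\end{equation}
Indeed, $T$ is then generated by $v^\bot\cap T$ and a vector $x$ with $(x,v)=1$, and the orthogonal projection of $x$ to $\Q v$ has square $1/(v,v)$.

\subsection{Smooth Debarre--Voisin varieties}

The hyperplane section $X_\sigma$ is singular at $[U_3]$ exactly when $\sigma(U_3,U_3,V_{10})=0$. The trivectors for which such a $U_3$ exists form the cone $\Sigma\subset\bw3V_{10}^\vee$ over the projective dual of $\Gr(3,V_{10})$.

\begin{theo}[Lascoux]\label{thLas}
The cone $\Sigma$ is an irreducible hypersurface of degree $640$.
\end{theo}

This is \cite[Section~3]{Las}; see also the proof of \cite[Proposition~3.1]{DV}. We let $\Disc$ be a reduced equation of $\Sigma$ and set $\cU:=\bw3V_{10}^\vee\moins\Sigma$.

Let $\cE_6$ be the dual of the tautological subbundle on $\Gr(6,V_{10})$. A trivector $\sigma$ defines a section of the rank-$20$ bundle $\bw3\cE_6$, with zero-scheme $K_\sigma$. Its differential at a point $[W_6]$ of $K_\sigma$ is
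\begin{equation}\label{eqdiff}
W_6^\vee\otimes(V_{10}/W_6)\lra\bw3W_6^\vee,\qquad\ell\otimes x\longmapsto\ell\wedge(x\,\lrcorner\,\sigma)\vert_{W_6}.
\end{equation}
We say that $[W_6]$ is a {\em transverse zero} of $\sigma$ if this map is surjective. Item (a) below is due to Benedetti and Song (\cite{BS}); item (b) is a weak form of \cite[Proposition~3.2]{DV}.

\begin{lemm}\label{letrans}
{\rm(a)} If $\sigma\in\cU$, all the zeroes of $\sigma$ are transverse.

\noindent{\rm(b)} A general $\sigma\in\Sigma$ has at least one transverse zero.
\end{lemm}

\begin{proof}
(a) Assume that \eqref{eqdiff} is not surjective and let $\xi\in\bw3W_6$ be nonzero and orthogonal to its image. All the contractions $\ell\,\lrcorner\,\xi$ then lie in the kernel $N$ of the map $\bw2V_{10}\to V_{10}^\vee$ defined by $\sigma$. We want a subspace $U_3$ with $\bw2U_3\subset N$. By the classification of trivectors in dimension $6$ (\cite{Gu}), there is a basis $(w_1,\dots,w_6)$ of $W_6$ in which $\xi$ is one of
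$$w_{123},\qquad w_{123}+w_{456},\qquad w_{124}+w_{135}+w_{236},\qquad w_{123}+w_{145},$$
where $w_{ijk}:=w_i\wedge w_j\wedge w_k$. In the first three cases, take $U_3=\langle w_1,w_2,w_3\rangle$. In the last case, $N$ contains $w_1\wedge W_4$, where $W_4:=\langle w_2,\dots,w_5\rangle$. Since $\sigma$ maps the $6$-dimensional space $\bw2W_4$ to the $4$-dimensional space $(V_{10}/W_6)^\vee$, the space $\PP(N\cap\bw2W_4)$ contains a line, which meets the Pl\"ucker quadric at some point $[a\wedge b]$. Take $U_3=\langle w_1,a,b\rangle$.

(b) Having a transverse zero is a Zariski open condition and $\Sigma$ is irreducible, so one example suffices. Let $[W_6]$ be a zero of a general trivector $\sigma$; it is transverse by (a). Write $V_{10}=W_6\oplus V_4$ and let $\sigma'$ be the component of $\sigma$ in $\bw2W_6^\vee\otimes V_4^\vee$. Then $\sigma'$ vanishes on $W_6$, with the same differential \eqref{eqdiff} as $\sigma$. It is in $\Sigma$ because $\sigma'(V_4,V_4,V_{10})=0$.
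\end{proof}

The varieties $X_\sigma$ and $K_\sigma$ therefore form smooth projective families over the connected base $\cU$, and the main results of \cite{DV} can be stated as follows.

\begin{theo}[Debarre--Voisin]\label{thDV}
{\rm(a)} For $\sigma\in\cU$, the variety $K_\sigma$ is a \hk\ fourfold of $K3^{[2]}$-type with a polarization of square $22$ and divisibility $2$. The period map $\gp\colon\cU\to\cF$ is dominant.

\noindent{\rm(b)} The incidence correspondence $\{U_3\subset W_6\}$ induces an isomorphism from the vanishing cohomology $H^{20}(X_\sigma,\Q)_{\rm van}$ onto $H^2(K_\sigma,\Q)_{\rm prim}$.
\end{theo}

The correspondence is defined in families, so (b) gives an isomorphism of local systems on $\cU$. The map $\gq$ of the introduction is the rational map induced by $\gp$.

\subsection{Nodal trivectors}

The dual of $\Gr(3,V_{10})$ being a hypersurface, a general singular hyperplane section has a single node (\cite[Chapter~2]{V}). We fix a dense Zariski open subset $\Sigma^0$ of the smooth locus of $\Sigma$ such that, for all $\sigma\in\Sigma^0$, the only singularity of $X_\sigma$ is a node and $\sigma$ has a transverse zero. The complement of $\cU\cup\Sigma^0$ in $\bw3V_{10}^\vee$ is closed of codimension at least $2$.

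The relation between $\Sigma$ and $\cD_{22}$ goes back to \cite{DV} (see also \cite{BS} and Song's appendix to \cite{Ob}). What we need can be read from the monodromy.

\begin{prop}\label{propnodal}
The map $\gp$ extends holomorphically to $\cU\cup\Sigma^0$ and $\gp(\Sigma^0)\subset\cD_{22}$.
\end{prop}

\begin{proof}
Near a point of $\Sigma^0$, choose coordinates $(t,z)\in\Delta\times\Delta^{119}$ in which $\Sigma$ is given by $t=0$, where $\Delta$ is the unit disk. Since $X_\sigma$ has even dimension, the Picard--Lefschetz formula (\cite[Chapter~3]{V}) says that the monodromy around $t=0$ acts on $H^{20}(X_\sigma,\Q)_{\rm van}$ as a reflection. By Theorem~\ref{thDV}(b), the monodromy $g$ on $H^2(K_\sigma,\Z)\simeq\Lambda$, which is an isometry fixing $h$, is an involution whose $(-1)$-eigenspace is spanned by a primitive vector $v\in T$. Thus
$$g(x)=x-\frac{2(x,v)}{(v,v)}\,v.$$
By \eqref{eqonto}, there is $x\in\Lambda$ with $(x,v)=1$. Since $g(x)\in\Lambda$, we get $(v,v)=\pm2$.

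After the base change $t=s^2$, the monodromy is trivial and $\gp$ lifts to a holomorphic map $\tilde\gp\colon\Delta^\star\times\Delta^{119}\to\mD$ such that $\tilde\gp(-s,z)=g\,\tilde\gp(s,z)$. By Griffiths' removable singularity theorem (\cite[Theorem~9.5]{Gr}), a period map with trivial monodromy on $\Delta^\star\times\Delta^{119}$ extends to a holomorphic map $\Delta\times\Delta^{119}\to\mD$. Hence $\gp$ extends and each isotropic line $\tilde\gp(0,z)$ is stable under $g$. This line is not $\C v$, so it is orthogonal to $v$. As $T$ has signature $(2,20)$, this forces $(v,v)=-2$. Finally, $v$ is primitive in $T^\vee$, because $T^\vee/T$ has odd order, and \eqref{eqe} gives $2e=22$.
\end{proof}

\section{The modular form of weight $32$}

This section involves only the lattice $T$. Its purpose is to prove the following statement.

\begin{prop}\label{proppsi}
There is a nonzero holomorphic function $\Psi$ on $\Omega_T$ such that
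\begin{itemize}
\item[{\rm(a)}] $\Psi(\lambda\omega)=\lambda^{-32}\Psi(\omega)$ for all $\lambda\in\C^\star$;
\item[{\rm(b)}] $\Psi^2$ is invariant under $O^+(T)$;
\item[{\rm(c)}] $\Psi$ vanishes over $\cD_{2e}$ for all $e\in\{1,3,4,5,9,11\}$.
\end{itemize}
\end{prop}

\subsection{The Borcherds form}

Consider the even unimodular lattice $M:=U^{\oplus2}\oplus E_8(-1)^{\oplus3}$, of signature $(2,26)$, and define $\Omega_M$ and $O^+(M)$ as in Section~\ref{sec21}. A {\em root} of $M$ is a vector of square $-2$. The next result is \cite[Section~10, Example~2]{B}; see also \cite[Section~2]{BKPS}.

\begin{theo}[Borcherds]\label{thBor}
There is a holomorphic function $\Phi$ on $\Omega_M$, homogeneous of degree $-12$ and invariant up to sign under $O^+(M)$, whose divisor is the sum, with multiplicities $1$, of the hyperplane sections $r^\bot\cap\Omega_M$, where $\pm r$ runs through the pairs of opposite roots of $M$.
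\end{theo}

\subsection{Proof of Proposition~\ref{proppsi}}

We apply the quasi-pullback construction of \cite[pp.~200--201]{B} and \cite{BKPS}. Realize $E_8$ in the usual way in $\R^8$, with orthonormal basis $(f_1,\dots,f_8)$: its roots are the $\pm f_i\pm f_j$, for $i<j$, and the $\frac12(\pm f_1\pm\dots\pm f_8)$ with an even number of minus signs. Embed $B$ in $E_8$ by
$$b_1\longmapsto f_1-f_2,\qquad b_2\longmapsto2f_1+f_2+f_3.$$
By \eqref{eqT}, this embeds $T$ in $M$. We choose the component $\Omega_M$ that contains $\Omega_T$.

The roots of $M$ orthogonal to $T$ are the roots of $E_8$ orthogonal to $B$. Their first three coordinates are $(a,a,-3a)$, with $a\in\frac12\Z$ and $11a^2\le2$, so that $a=0$. They are therefore the $40$ vectors $\pm f_i\pm f_j$, for $4\le i<j\le8$. Write them as $\pm r_1,\dots,\pm r_{20}$. The function
$$\frac{\Phi(\omega)}{(\omega,r_1)\cdots(\omega,r_{20})}$$
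is holomorphic on $\Omega_M$ and homogeneous of degree $-32$. Its zero-locus is the union of the $r^\bot\cap\Omega_M$, where $r$ runs through the other roots, and none of these contains $\Omega_T$. Its restriction $\Psi$ to $\Omega_T$ is therefore nonzero and satisfies (a).

An element $g$ of $O^+(T)$ preserves the nondegenerate discriminant form on $T^\vee/T\simeq\Z/11\Z$, hence acts on that group by a sign $\eta$. Extend $g$ to $M\otimes\Q$ by $\eta\Id$ on $T^\bot$. If $x\in M$ has orthogonal projection $x_T\in T^\vee$, we have $g(x)-\eta x=g(x_T)-\eta x_T\in T$. The extension is thus in $O^+(M)$. It preserves $\Phi$ and each linear form $(\cdot,r_i)$ up to sign, which proves (b).

For (c), let $r$ be a root of $E_8$ and let $m$ and $n$ be its Euclidean scalar products with the images of $b_1$ and $b_2$. Inverting the matrix $B$, we see that the projection of $r$ to $B\otimes\Q$ has square $2e/11$, where $e=3m^2-mn+n^2$. Table~\ref{tab} shows that the six required values occur.

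\begin{table}[htb]
\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$r$&$f_3+f_4$&$f_1-f_3$&$\frac12(f_1+\dots+f_8)$&$f_1+f_4$&$f_1+f_3$&$f_1-f_2$\\
\hline
$(m,n)$&$(0,1)$&$(1,1)$&$(0,2)$&$(1,2)$&$(1,3)$&$(2,1)$\\
\hline
$e$&$1$&$3$&$4$&$5$&$9$&$11$\\
\hline
\end{tabular}
\vspace{3mm}
\caption{Roots of $E_8$ and the corresponding Heegner divisors $\cD_{2e}$}\label{tab}
\end{table}

View one of these roots $r$ in the last summand of $M$ and let $u$ be a primitive isotropic vector in a summand $U$ of $T$. Then $r+u$ is a root of $M$. Its projection $v=r_T+u$ has square $-2e/11$ and is primitive in $T^\vee$, because $u$ is primitive in $U$. The function $\Psi$ vanishes on $v^\bot\cap\Omega_T$, whose image in $\cF$ is $\cD_{2e}$ by \eqref{eqe}. Together with (b), this proves~(c).\qed

\section{The HLS divisors $\cD_2$, $\cD_6$, $\cD_8$, $\cD_{10}$, and $\cD_{18}$}

We now evaluate $\Psi$ on suitably normalized symplectic forms and prove the two theorems of the introduction.

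\subsection{Normalized symplectic forms}\label{sec41}

The canonical bundle of $\Gr(6,V_{10})$ is $\cO(-10)$ and $\det(\bw3\cE_6)\simeq\cO(10)$. We fix a trivialization of their tensor product. Each local frame of $\bw3\cE_6$ then determines a nowhere vanishing local $24$-form $\Theta$. If $\sigma$ has components $s_1,\dots,s_{20}$ in that frame, the residue
\begin{equation}\label{eqres}
\theta_\sigma:=\frac{\Theta}{ds_1\wedge\dots\wedge ds_{20}}
\end{equation}
is a nowhere vanishing holomorphic $4$-form on the set of transverse zeroes of $\sigma$. It is independent of the frame, it depends holomorphically on $\sigma$, and $\theta_{\lambda\sigma}=\lambda^{-20}\theta_\sigma$.

For $\sigma\in\cU$, let $\omega_\sigma$ be a symplectic form on $K_\sigma$ such that $\omega_\sigma\wedge\omega_\sigma=\theta_\sigma$. It is unique up to sign and can be chosen, locally on $\cU$, to depend holomorphically on $\sigma$. We have
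\begin{equation}\label{eqhom}
\omega_{\lambda\sigma}=\pm\lambda^{-10}\omega_\sigma.
\end{equation}
The Fujiki relation, applied to $\omega_\sigma+\bar\omega_\sigma$, gives
\begin{equation}\label{eqvol}
\vol(\sigma):=\int_{K_\sigma}\theta_\sigma\wedge\bar\theta_\sigma=2(\omega_\sigma,\bar\omega_\sigma)^2.
\end{equation}

\begin{lemm}\label{levol}
Let $\sigma_0\in\Sigma^0$. For $\sigma\in\cU$ close to $\sigma_0$, the number $\vol(\sigma)$ is bounded below by a positive constant.
\end{lemm}

\begin{proof}
Apply the implicit function theorem at a transverse zero of $\sigma_0$. For all $\sigma$ close to $\sigma_0$, we obtain open embeddings $\Delta^4\hookrightarrow K_\sigma$ that depend holomorphically on $\sigma$. By \eqref{eqres}, the form $\theta_\sigma$ pulls back to $\varphi(y,\sigma)\,dy_1\wedge\dots\wedge dy_4$, where $\varphi$ is holomorphic and $\varphi(0,\sigma_0)\ne0$. Since $\theta_\sigma\wedge\bar\theta_\sigma$ is a positive measure, $\vol(\sigma)$ is at least its integral over a fixed small ball around $y=0$, on which $|\varphi|$ is bounded away from $0$.
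\end{proof}

\subsection{Proof of Theorem~\ref{thdisc}}

For $\sigma\in\cU$, choose an isometry $H^2(K_\sigma,\Z)_{\rm prim}\simeq T$ that sends the class of $\omega_\sigma$ into $\Omega_T$. It is unique up to $O^+(T)$. By items (a) and (b) of Proposition~\ref{proppsi}, the number
$$P(\sigma):=\Psi(\omega_\sigma)^2$$
depends neither on this isometry nor on the sign of $\omega_\sigma$. The function $P$ is holomorphic on $\cU$, and it is not identically zero because $\gp$ is dominant. By \eqref{eqhom},
$$P(\lambda\sigma)=(\lambda^{-10})^{-64}P(\sigma)=\lambda^{640}P(\sigma).$$

The function $|\Psi(\omega)|^2(\omega,\bar\omega)^{32}$ on $\Omega_T$ is invariant under $\C^\star$ and $O^+(T)$. It descends to a continuous function $\nu\colon\cF\to\R$, which vanishes on $\cD_{22}$ by Proposition~\ref{proppsi}(c). By \eqref{eqvol}, we have
$$|P(\sigma)|=\nu(\gp(\sigma))\Bigl(\frac{2}{\vol(\sigma)}\Bigr)^{16}.$$
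Let $\sigma$ tend to a point of $\Sigma^0$. The first factor tends to $0$ by Proposition~\ref{propnodal} and the second remains bounded by Lemma~\ref{levol}. By Riemann's extension theorem, $P$ extends to a holomorphic function on $\cU\cup\Sigma^0$ that vanishes on $\Sigma^0$.

The complement of $\cU\cup\Sigma^0$ has codimension at least $2$, so $P$ extends further to an entire function on $\bw3V_{10}^\vee$. Being homogeneous, it is a nonzero polynomial of degree $640$. It vanishes on $\Sigma$, hence is divisible by $\Disc$, which also has degree $640$ (Theorem~\ref{thLas}). The quotient is a nonzero constant.\qed

\begin{coro}\label{coromiss}
For $e\in\{1,3,4,5,9\}$, the set $\gp(\cU)$ does not meet $\cD_{2e}$.
\end{coro}

\begin{proof}
The function $\Psi$ vanishes over $\cD_{2e}$ (Proposition~\ref{proppsi}(c)), whereas $\Psi(\omega_\sigma)\ne0$ for all $\sigma\in\cU$ (Theorem~\ref{thdisc}).
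\end{proof}

\subsection{Proof of Theorem~\ref{mainth}}

Let $Z$ be the indeterminacy locus of $\gq\colon\cMDV\dra\overline\cF$. Since $\cMDV$ is normal and $\overline\cF$ is projective, $Z$ has codimension at least $2$. We first check the inclusion
\begin{equation}\label{eqincl}
\gq(\cMDV\moins Z)\cap(\cF\moins\cD_{22})\subset\gp(\cU).
\end{equation}
Let $\pi$ be the quotient map from the set of semistable trivectors onto $\cMDV$, and let $\cV$ be the open set of semistable trivectors $\sigma$ such that $\pi(\sigma)\notin Z$ and $\gq(\pi(\sigma))\in\cF\moins\cD_{22}$. The left side of \eqref{eqincl} is $\gq(\pi(\cV))$. The maps $\gq\circ\pi$ and $\gp$ agree at general points, hence on all of $\cV\cap(\cU\cup\Sigma^0)$. By Proposition~\ref{propnodal}, the set $\cV$ does not meet $\Sigma^0$. Being open, it does not meet $\Sigma$. Thus $\cV\subset\cU$ and \eqref{eqincl} follows.

Let now $e\in\{1,3,4,5,9\}$ and let $\overline\cD_{2e}$ be the closure of $\cD_{2e}$ in $\overline\cF$. The morphism $\bar\gq$ is proper and surjective, so some irreducible component $E$ of $\bar\gq^{-1}(\overline\cD_{2e})$ maps onto $\overline\cD_{2e}$. It has dimension at least $19$ and is not the whole of $\tMDV$, hence it is a divisor. For $x$ general in $E$, the point $\bar\gq(x)$ is in $\cD_{2e}\moins\cD_{22}$. If $\eps(x)$ were not in $Z$, this point would be $\gq(\eps(x))$ and would lie in $\gp(\cU)$ by \eqref{eqincl}, contradicting Corollary~\ref{coromiss}. Therefore $\eps(E)\subset Z$, and $\overline\cD_{2e}=\bar\gq(E)$ is an HLS divisor.\qed

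\end{document}
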